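\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}

\title{Uniquely saturated graphs for trees and the diamond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph with no copy of $F$ is {\it uniquely $F$-saturated} when joining any
two nonadjacent vertices creates exactly one copy of $F$, and it is
{\it nontrivial} when it has at least as many vertices as $F$. We settle two
conjectures about such graphs.
(1) Berman, Chappell, Faudree, Gimbel, and Hartman conjectured that double
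stars are the only trees $T$ having nontrivial uniquely $T$-saturated graphs.
This is false. For every tree $S$ with at least three vertices, a positive
proportion of the trees $T$ whose non-leaf vertices induce $S$ have
$2^{\Omega(|V(T)|^2)}$ such graphs.
(2) As conjectured by Li, Xu, Gerbner, and Liu, the nontrivial uniquely
diamond-saturated graphs are the paw and the strongly regular graphs with
parameters $(n,k,0,2)$.
\end{abstract}

\section{Introduction}

Fix a graph $F$. A graph $G$ containing no copy of $F$ is {\it $F$-saturated}
when $G+uv$ contains a copy of $F$ for all distinct nonadjacent vertices $u$
and $v$. It is {\it uniquely $F$-saturated} when that copy is always unique.
Complete graphs that are too small to contain $F$ qualify vacuously, so one
calls $G$ {\it nontrivial} when $|V(G)|\ge|V(F)|$. The classical examples are
the smallest $K_t$-saturated graphs of each order, determined by Erd\H{o}s,
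Hajnal, and Moon~\cite{EHM}.

Uniqueness is a severe requirement, and the basic problem is to decide which
graphs $F$ have any nontrivial examples. The subject began with the theorem of
Cooper, Lenz, LeSaulnier, Wenger, and West~\cite{CLLWW} that only ten graphs are
uniquely $C_4$-saturated. Hartke and Stolee~\cite{HS} found further examples
for complete graphs. Wenger~\cite{W} showed that there are no nontrivial
examples when $F$ is a path with at least five vertices.

The {\it skeleton} of a tree is the subgraph induced by its non-leaf vertices.
A {\it double star} is a tree whose skeleton has at most two vertices. Berman,
Chappell, Faudree, Gimbel, and Hartman~\cite{BCFGH} proved that the trees $T$
with infinitely many uniquely $T$-saturated graphs are exactly the balanced
double stars. They also made the following conjecture (see also~\cite{LXGL}).

\begin{conjecture}[\cite{BCFGH}]\label{conj:tree}
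If $T$ is a tree and there is a nontrivial uniquely $T$-saturated graph, then
$T$ is a double star.
\end{conjecture}

Our main result shows that Conjecture~\ref{conj:tree} fails for every skeleton
that it was meant to exclude. Trees and graphs are counted up to isomorphism.

\begin{theorem}\label{thm:tree}
For every tree $S$ with at least three vertices there is a constant $c>0$ such
that the following holds when $n$ is sufficiently large. Among the trees $T$
with skeleton $S$ and at most $n$ vertices, a fraction at least $c$ have at
least $2^{cn^2}$ nontrivial uniquely $T$-saturated graphs.
\end{theorem}

The graphs in Theorem~\ref{thm:tree} are $d$-regular, and the trees have a
vertex of degree $d+1$, which must be placed at an end of the added edge. We
assign to each vertex a set of $|V(S)|$ vertices, in such a way that no other
set of that size has enough neighbors to serve as the skeleton. We also arrange
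that, of any two nonadjacent vertices, exactly one is dominated by the set
assigned to the other. Thus exactly one end of the added edge yields a copy of
the tree.

The second conjecture concerns the {\it diamond}, which is $K_4$ minus an edge.
The {\it paw} is a triangle with a pendant edge. A graph is {\it strongly
regular with parameters $(n,k,0,2)$} when it is a non-complete $k$-regular graph
on $n$ vertices in which adjacent vertices have no common neighbor and
nonadjacent vertices have exactly two. Li, Xu, Gerbner, and Liu~\cite{LXGL}
conjectured the next statement. They proved it for graphs with at most four
triangles, and they bounded the order of a counterexample in terms of its
number of triangles.

\begin{theorem}\label{thm:diamond}
The nontrivial uniquely diamond-saturated graphs are precisely the paw and the
strongly regular graphs with parameters $(n,k,0,2)$.
\end{theorem}

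Section~\ref{sec:graphs} builds the regular graphs and proves the lemmas we need
about their neighborhoods. Section~\ref{sec:trees} defines the trees and proves
Theorem~\ref{thm:tree}. Section~\ref{sec:diamond}, which is independent of the
other two, proves Theorem~\ref{thm:diamond}.

Our trees have maximum degree linear in their order. In view of Wenger's result
for paths, one may ask whether a form of Conjecture~\ref{conj:tree} survives for
bounded degree.

\begin{question}
For fixed $\Delta$, are there only finitely many trees $T$ with maximum degree
at most $\Delta$ that have a nontrivial uniquely $T$-saturated graph?
\end{question}

\section{A family of regular graphs}\label{sec:graphs}

For a set $Y$ of vertices, $N[Y]$ consists of $Y$ and all neighbors of vertices
of $Y$. Throughout this section and the next, $r\ge2$ is a fixed integer. Set
\[
q=2r+1,\qquad \Gamma=\ZZ_7\times\ZZ_q,\qquad p=|\Gamma|=7q,
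\]
and write $\alpha(g)$ and $\beta(g)$ for the two coordinates of $g\in\Gamma$.
Let
\[
a_0=(0,0),\qquad a_1=(1,-1),\qquad a_i=(2,i)\quad\text{for }2\le i\le r.
\]
Put $A_i=\{a_0,\ldots,a_i\}$ and $A=A_r$. These elements were chosen to have two
properties.

\begin{observation}\label{obs:A}
(a) The values $\beta(a_0),\ldots,\beta(a_r)$ are distinct, and for each nonzero
$e\in\ZZ_q$ exactly one of $e$ and $-e$ lies in $\beta(A)$.
(b) If $1\le i\le r$ and $g+A_i\subseteq A$, then $g=0$.
\end{observation}

\begin{proof}
Part (a) holds because $\beta(A)=\{0,-1,2,\ldots,r\}$. In (b), both $g$ and
$g+a_1$ lie in $A$. For $j\ge2$, the element $a_j+a_1$ has first coordinate $3$,
so it is not in $A$. Also $a_1+a_1=(2,2r-1)\notin A$, since $r<2r-1<q$. Hence
$g=a_0=0$.
\end{proof}

We next form a list of subsets of $\Gamma$ that will distinguish the sets $A_i$
from other sets of the same size. Let $\cB_0=\{\varnothing\}$. For
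$1\le i\le r$, let $\cB_i$ be the family of $(i+1)$-element subsets of $\Gamma$
that are not translates of $A_i$. Given a positive integer $W$, set
\[
K=2^{p+1},\qquad M=8q^3K^{r+1}W .
\]
A {\it weight vector} is an integer vector $w=(w_0,\ldots,w_r)$ such that
$K^{r-i}W\le w_i<2K^{r-i}W$ for each $i$. Given $w$, let $B_1,\ldots,B_\ell$ be
a list in which each member of $\cB_i$ occurs $w_i$ times, for $0\le i\le r$.
The families $\cB_i$ have at most $2^p$ members in total, so $\ell<K^{r+1}W$.
Therefore
\begin{equation}\label{eq:M}
M\ge4q^3(2\ell+1).
\end{equation}
For $Z\subseteq\Gamma$, let $\delta(Z)$ be the number of indices $j$ with
$Z\subseteq B_j$. Each $\cB_i$ is closed under translation, so
$\delta(g+Z)=\delta(Z)$ for all $g\in\Gamma$.

\begin{lemma}\label{lem:delta}
If $1\le i\le r$ and $Z\in\cB_i$, then $\delta(Z)>\delta(A_i)$.
\end{lemma}

\begin{proof}
A listed set containing $A_i$ belongs to $\cB_j$ for some $j>i$. Thus
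\[
\delta(A_i)\le\sum_{j>i}|\cB_j|w_j<2^p\cdot2K^{r-i-1}W=K^{r-i}W\le w_i\le\delta(Z).
\qedhere
\]
\end{proof}

We can now define the graphs. Let $m=M+2\ell+1$. Distinct elements
$x,y\in\ZZ_m$ are {\it far} when $y-x\notin\{\pm1,\ldots,\pm\ell\}$. Each
element is far from exactly $M$ others. A {\it voltage function} assigns to each
ordered far pair a value $\omega(x,y)\in\ZZ_q$, with $\omega(y,x)=-\omega(x,y)$.

Given $w$ and $\omega$, let $G$ be the graph with vertex set
$\ZZ_m\times\Gamma$ and the following edges.
\begin{enumerate}
\item[(E1)] For $g\ne h$, join $(x,g)$ to $(x,h)$ when $\alpha(h-g)\in\{-1,0,1\}$.
\item[(E2)] For $1\le j\le\ell$, join $(x,g)$ to $(x+j,h)$ when $g\notin B_j$.
\item[(E3)] For far $x$ and $y$, join $(x,g)$ to $(y,h)$ when
$\beta(h-g)=\omega(x,y)$.
\end{enumerate}
The sets $V_x=\{x\}\times\Gamma$ are the {\it fibers} of $G$. Since $m>2\ell$,
the edges between two distinct fibers are governed by exactly one instance of
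(E2) or (E3). Rule (E3) is the standard voltage covering construction
(see~\cite{GT}), with each vertex replaced by seven copies.

For a vertex $u=(x,g)$ and $a\in\Gamma$, write $u+a=(x,g+a)$, and define $u+Z$
for $Z\subseteq\Gamma$ accordingly. By (E1), the vertices $u+a_1,\ldots,u+a_r$
form a clique, and $u+a_1$ is the only one of them adjacent to $u$.

The first property of $G$ will determine which end of an added edge is used.

\begin{lemma}\label{lem:xor}
If $u$ and $v$ are distinct nonadjacent vertices of $G$, then exactly one of the
statements $v\in N[u+A]$ and $u\in N[v+A]$ holds.
\end{lemma}

\begin{proof}
Write $u=(x,g)$ and $v=(y,h)$. By symmetry, there are three cases.

{\bf Case 1:} {\it $x=y$.}
Here $e=\alpha(h-g)$ lies in $\{\pm2,\pm3\}$. Since $\alpha(A)=\{0,1,2\}$, we
have $v\in N[u+A]$ if and only if $e\in\{2,3\}$. Likewise, $u\in N[v+A]$ if and
only if $-e\in\{2,3\}$.

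{\bf Case 2:} {\it $y=x+j$ with $1\le j\le\ell$.}
Here $g\in B_j$. Thus $u$ has no neighbor in $V_y$, so $u\notin N[v+A]$. The set
$B_j$ has at most $r+1$ elements and is not a translate of $A$, so
$g+A\not\subseteq B_j$. Hence some vertex of $u+A$ is adjacent to all of $V_y$,
and $v\in N[u+A]$.

{\bf Case 3:} {\it $x$ and $y$ are far.}
Here $e=\beta(h-g)-\omega(x,y)$ is nonzero. We have $v\in N[u+A]$ if and only if
$e\in\beta(A)$, and $u\in N[v+A]$ if and only if $-e\in\beta(A)$.
Observation~\ref{obs:A}(a) completes the proof.
\end{proof}

We next compute the neighborhood of a subset of a fiber. Let
$b=\sum_{j=1}^\ell(p-|B_j|)$. For every vertex $u\in V_x$ and every nonempty
$Z\subseteq\Gamma$,
\begin{equation}\label{eq:nbhd}
|N[u+Z]|=q\,\bigl|\alpha(Z)+\{-1,0,1\}\bigr|+p\bigl(\ell-\delta(Z)\bigr)+b+7M\,|\beta(Z)|.
\end{equation}
The four terms count, in order, the vertices of $N[u+Z]$ in $V_x$, in the fibers
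$V_{x+j}$, in the fibers $V_{x-j}$, and in the fibers $V_y$ with $y$ far from
$x$. The right side depends on neither $u$ nor $\omega$. In particular, $G$ is
regular, and its degree $d$ satisfies
\begin{equation}\label{eq:d}
d+1\le7M+(2\ell+1)p.
\end{equation}

For $0\le i\le r$, define
\[
n_i=\bigl|N[u+A_i]\setminus(u+A)\bigr|.
\]
We have $n_0=d-1$. For $i\ge1$ we have $n_i=|N[u+A_i]|-(r+1)$, because $u+a_1$
is adjacent to all other vertices of $u+A$. Hence these numbers also depend on
neither $u$ nor $\omega$. By Observation~\ref{obs:A}(a), no two vertices of
$u+A$ have a common neighbor in a fiber $V_y$ with $y$ far from $x$. Each of
them has $7M$ neighbors in such fibers, so
\begin{equation}\label{eq:ni}
n_0<n_1<\cdots<n_r\qquad\text{and}\qquad n_i\ge7M(i+1).
\end{equation}

To control sets that meet more than one fiber, we choose $\omega$ at random.
Call $\omega$ {\it good} when any two vertices in different fibers of $G$ have
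at least $7M/(4q)$ common neighbors.

\begin{lemma}\label{lem:good}
If $W$ is sufficiently large in terms of $r$, then for each weight vector at
least half of the voltage functions are good.
\end{lemma}

\begin{proof}
Choose $\omega$ uniformly, and fix $u=(x,g)$ and $v=(y,h)$ with $x\ne y$. At
least $M-(2\ell+1)\ge M/2$ elements $z\in\ZZ_m$ are far from both $x$ and $y$.
For such $z$, the vertices $u$ and $v$ have the same seven neighbors in $V_z$
when $\omega(x,z)-\omega(y,z)=\beta(h-g)$. As $z$ varies, these events are
independent, and each has probability $1/q$. By the Chernoff bound, the
probability that fewer than $M/(4q)$ of them occur is at most $e^{-M/(16q)}$.
Since $m\le2M$, there are at most $(2pM)^2$ choices of $u$ and $v$. Finally,
$(2pM)^2e^{-M/(16q)}\le1/2$ when $W$ is large.
\end{proof}

When $\omega$ is good, the sets $u+A_i$ can be recognized from the sizes of
their neighborhoods alone.

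\begin{lemma}\label{lem:max}
Suppose that $\omega$ is good and $1\le i\le r$. If $Y$ is a set of $i+1$
vertices of $G$ with $|N[Y]|\ge n_i$, then $Y=z+A_i$ for some vertex $z$.
\end{lemma}

\begin{proof}
Suppose first that $Y$ meets two fibers. By \eqref{eq:M},
\[
\frac{7M}{4q}\ge qp(2\ell+1)>(i+1)p(2\ell+1).
\]
Together with \eqref{eq:d} and \eqref{eq:ni}, this yields
\[
|N[Y]|\le(i+1)(d+1)-\frac{7M}{4q}<7M(i+1)\le n_i,
\]
a contradiction.

Hence $Y=u+Z$ for some vertex $u$ and some $Z\subseteq\Gamma$. If $Z$ is not a
translate of $A_i$, then $\delta(Z)\ge\delta(A_i)+1$ by Lemma~\ref{lem:delta}.
The first term of \eqref{eq:nbhd} is at most $p$ for $Z$ and at least $4q$ for
$A_i$. Also $|\beta(Z)|\le i+1=|\beta(A_i)|$. Therefore
\begin{align*}
|N[Y]|&\le p+p\bigl(\ell-\delta(A_i)-1\bigr)+b+7M(i+1)\\
&\le|N[u+A_i]|-4q\;<\;|N[u+A_i]|-(r+1)\;=\;n_i,
\end{align*}
which is again a contradiction.
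\end{proof}

\section{Uniquely tree-saturated graphs}\label{sec:trees}

Let $S$ be a tree with $r+1$ vertices, where $r\ge2$. Name its vertices
$s_0,\ldots,s_r$ so that $s_0$ is a leaf, $s_1$ is the neighbor of $s_0$, and
$s_2$ is another neighbor of $s_1$. Given $W$ and a weight vector $w$, set
\[
t_0=d=n_0+1\qquad\text{and}\qquad t_i=n_i-n_{i-1}\quad\text{for }1\le i\le r.
\]
Form the tree $T$ from $S$ by attaching $t_i$ new leaves to $s_i$ for each $i$.
Every $t_i$ is positive by \eqref{eq:ni}, so $S$ is the skeleton of $T$. The
vertex $s_0$ has degree $d+1$ in $T$, and exactly $n_i+1$ leaves are attached to
$\{s_0,\ldots,s_i\}$. Note that $T$ does not depend on $\omega$.

The next lemma is the heart of the proof. With Lemma~\ref{lem:good}, it already
disproves Conjecture~\ref{conj:tree}.

\begin{lemma}\label{lem:sat}
If $\omega$ is good, then $G$ is a nontrivial uniquely $T$-saturated graph.
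\end{lemma}

\begin{proof}
Since $G$ is $d$-regular and $T$ has a vertex of degree $d+1$, there is no copy
of $T$ in $G$. Let $u$ and $v$ be distinct nonadjacent vertices of $G$. Every
embedding of $T$ in $G+uv$ sends $s_0$ to $u$ or to $v$. We show that the number
of copies of $T$ arising from embeddings that send $s_0$ to $u$ is $1$ when
$v\notin N[u+A]$ and is $0$ otherwise. All neighborhoods below are taken in $G$.

Suppose that $v\notin N[u+A]$. Send $s_i$ to $u+a_i$ for each $i$. This embeds
$S$, since $u+a_1,\ldots,u+a_r$ form a clique and $u$ is adjacent to $u+a_1$.
Send the leaves at $s_0$ to $v$ and the $n_0$ neighbors of $u$ outside $u+A$.
For $i\ge1$, send the leaves at $s_i$ to the $n_i-n_{i-1}$ vertices of
\[
N[u+A_i]\setminus\bigl(N[u+A_{i-1}]\cup(u+A)\bigr),
\]
all of which are adjacent to $u+a_i$. The result is a copy of $T$ in $G+uv$.

Conversely, let $\varphi$ be an embedding of $T$ in $G+uv$ with
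$\varphi(s_0)=u$. Put $Y_i=\{\varphi(s_0),\ldots,\varphi(s_i)\}$ and $Y=Y_r$.
Because $u\in Y$, the $n_i+1$ leaves attached to $\{s_0,\ldots,s_i\}$ are sent
into the set
\[
X_i=\bigl(N[Y_i]\cup\{v\}\bigr)\setminus Y .
\]
Hence $|N[Y_i]|\ge n_i$. By Lemma~\ref{lem:max}, for each $i\ge1$ there is a
vertex $z_i$ with $Y_i=z_i+A_i$. Let $z=z_r$. Since $Y_i\subseteq Y=z+A$,
Observation~\ref{obs:A}(b) gives $z_i=z$ for all $i\ge1$. It follows that
\[
\{\varphi(s_0),\varphi(s_1)\}=\{z,z+a_1\}\qquad\text{and}\qquad
\varphi(s_i)=z+a_i\quad\text{for }i\ge2.
\]

Now $|N[Y]\setminus Y|=n_r$ and $|X_r|\ge n_r+1$, so $v\notin N[Y]$. In
particular, $v\notin Y$, so $\varphi(s_1)\varphi(s_2)$ is an edge of $G$. As $z$
is not adjacent to $z+a_2$, we obtain $\varphi(s_1)=z+a_1$ and
$z=\varphi(s_0)=u$. Thus $v\notin N[u+A]$, and $\varphi(s_i)=u+a_i$ for all $i$.
Each $X_i$ now has exactly $n_i+1$ elements, so it is the image of the leaves
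attached to $\{s_0,\ldots,s_i\}$. This determines the image of the set of leaves
at each $s_i$, and hence $\varphi(T)$ is the copy constructed above.

The same count applies with $u$ and $v$ interchanged. By Lemma~\ref{lem:xor},
$G+uv$ therefore contains exactly one copy of $T$. Since $G$ is not complete,
this also shows that $|V(G)|\ge|V(T)|$.
\end{proof}

To obtain many trees, we vary the weight vector while keeping $W$ fixed.

\begin{lemma}\label{lem:inj}
For fixed $W$, distinct weight vectors yield distinct vectors
$(t_0,\ldots,t_r)$.
\end{lemma}

\begin{proof}
It suffices to show that each $t_i$ is an affine function of $w_i,\ldots,w_r$ in
which $w_i$ has nonzero coefficient. By \eqref{eq:nbhd}, $t_0=d$ is an affine
function of $w$, and the coefficient of $w_0$ is $2p$.

For $i\ge1$, formula \eqref{eq:nbhd} gives
\[
t_i=c_i+7M+p\bigl(\delta(A_{i-1})-\delta(A_i)\bigr),
\]
where $c_i$ depends only on $r$ and $i$. The coefficient of $w_j$ in
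$\delta(A_{i-1})-\delta(A_i)$ is the number of members of $\cB_j$ that contain
$A_{i-1}$ but not $a_i$. For $j<i$, no member of $\cB_j$ contains $A_{i-1}$. For
$j=i$, consider the $p-i-1$ sets $A_{i-1}\cup\{g\}$ with $g\notin A_i$. They all
contain $0$, so at most $i+1$ of them are translates of $A_i$. Since
$p-i-1>i+1$, the coefficient of $w_i$ is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Implied constants depend only on $r$. Let
$W=\lfloor n/(16pq^3K^{r+1})\rfloor$. For large $n$ we have $M=\Theta(n)$, and
for each weight vector the graph $G$ has $pm\le2pM\le n$ vertices. By
Lemmas~\ref{lem:good} and~\ref{lem:sat}, the tree $T$ also has at most $n$
vertices.

There are at least $W^{r+1}$ weight vectors. An isomorphism between trees with
skeleton $S$ restricts to an automorphism of $S$, so each tree arises from at
most $(r+1)!$ vectors $(t_0,\ldots,t_r)$. By Lemma~\ref{lem:inj}, we obtain
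$\Omega(n^{r+1})$ nonisomorphic trees. Altogether there are at most $n^{r+1}$
trees with skeleton $S$ and at most $n$ vertices, so ours form a positive
proportion of them.

Now fix a weight vector and its tree $T$. There are $q^{mM/2}$ voltage
functions, and they produce distinct graphs on the same vertex set. By
Lemmas~\ref{lem:good} and~\ref{lem:sat}, at least half of these graphs are
nontrivial and uniquely $T$-saturated. They fall into at least
$q^{mM/2}/(2\,n!)=2^{\Omega(n^2)}$ isomorphism classes.
\end{proof}

The proof of Lemma~\ref{lem:sat} does not use that $S$ is a tree. It uses only
that $s_1$ is the unique neighbor of $s_0$ and that $s_1s_2$ is an edge. Any
graph acquires such vertices when a pendant path of length $2$ is attached to
it. The count of voltage functions above therefore yields the following.

\begin{corollary}
Every graph is an induced subgraph of infinitely many graphs $F$ for which there
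are $2^{\Omega(|V(F)|^2)}$ nontrivial uniquely $F$-saturated graphs. The implied
constant depends on the given graph.
\end{corollary}

\section{Uniquely diamond-saturated graphs}\label{sec:diamond}

A graph contains no diamond exactly when each edge lies in at most one triangle.
In such a graph, call an edge {\it heavy} if it lies in a triangle and
{\it light} otherwise. The first lemma is essentially due to Li, Xu, Gerbner,
and Liu~\cite[Lemmas 2.2 and 2.3]{LXGL}; we include its short proof.

\begin{lemma}\label{lem:pairs}
A diamond-free graph $G$ is uniquely diamond-saturated if and only if any two
distinct nonadjacent vertices are joined either by exactly two paths of length
$2$, with all four edges light, or by exactly one path of length $2$, with one
edge light and one heavy. In such a graph, the triangles are vertex-disjoint.
\end{lemma}

\begin{proof}
Let nonadjacent vertices $u$ and $v$ be joined by $\mu$ paths of length $2$, and
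let $h$ be the number of heavy edges on these paths. In $G+uv$, there are
$\binom\mu2$ diamonds in which $uv$ is the edge shared by the two triangles. In
any other diamond the shared edge is one of the $h$ heavy edges, and each of
those yields exactly one diamond. The equation $\binom\mu2+h=1$ holds exactly
when $(\mu,h)$ is $(2,0)$ or $(1,1)$.

If two triangles share a vertex $z$, then choose $u\ne z$ in one and $v\ne z$ in
the other. These vertices are nonadjacent, since $uz$ lies in only one triangle.
They have $h\ge2$, a contradiction.
\end{proof}

Giving weight $2$ to the heavy edges turns the two alternatives of
Lemma~\ref{lem:pairs} into a single matrix equation. We then compare degrees by
commuting both sides with the weighted adjacency matrix, a familiar way to prove
regularity for graphs near the Moore bound. Let $k(v)$ be the number of light
edges at $v$. Let $\tau(v)=1$ if $v$ lies in a triangle, and let $\tau(v)=0$
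otherwise.

\begin{lemma}\label{lem:comm}
Let $uz$ be a light edge in a uniquely diamond-saturated graph. Then
$k(u)=k(z)$. Moreover, if $zv$ is a heavy edge, then $k(v)-k(z)=4\tau(u)-1$.
\end{lemma}

\begin{proof}
Let $L$ and $H$ be the adjacency matrices of the spanning subgraphs formed by
the light edges and the heavy edges, and let $Q=L+2H$. By Lemma~\ref{lem:pairs},
the row of $Q$ indexed by $x$ has sum $\rho(x)=k(x)+4\tau(x)$, and
$(Q^2)_{xx}=k(x)+8\tau(x)$. Off the diagonal, $Q^2$ has entry $2$ for a
nonadjacent pair, $0$ for a light edge, and $4$ for a heavy edge. Hence
\[
Q^2=2J-2L+2H+D,
\]
where $J$ is the all-ones matrix and $D$ is diagonal with
$D_{xx}=k(x)+8\tau(x)-2$. Since $Q$ commutes with $Q^2$,
\[
2(QJ-JQ)+6(LH-HL)+(QD-DQ)=0 .
\]
The entry in row $x$ and column $y$ reads
\begin{equation}\label{eq:comm}
2\bigl(\rho(x)-\rho(y)\bigr)+6(LH-HL)_{xy}+Q_{xy}\bigl(D_{yy}-D_{xx}\bigr)=0 .
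\end{equation}

Take $(x,y)=(u,z)$. These vertices have no common neighbor, so the middle term
vanishes. Since $Q_{uz}=1$, equation \eqref{eq:comm} reduces to $k(u)-k(z)=0$.

Now take $(x,y)=(u,v)$. These vertices are nonadjacent because $uz$ is light,
and $z$ is their only common neighbor by Lemma~\ref{lem:pairs}. Thus
$(LH)_{uv}=1$ and $(HL)_{uv}=Q_{uv}=0$, so \eqref{eq:comm} gives
$\rho(v)=\rho(u)+3$. That is, $k(v)+4=k(z)+4\tau(u)+3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diamond}]
The paw and the strongly regular graphs with parameters $(n,k,0,2)$ are
diamond-free, have at least four vertices, and satisfy the condition of
Lemma~\ref{lem:pairs}. Conversely, let $G$ be a nontrivial uniquely
diamond-saturated graph. It is not complete, and Lemma~\ref{lem:pairs} implies
that it is connected.

If $G$ has no triangle, then all edges are light. Now $G$ is regular by
Lemma~\ref{lem:comm}, and it is strongly regular with parameters $(n,k,0,2)$ by
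Lemma~\ref{lem:pairs}.

Suppose that $G$ has a triangle, with vertices $z$, $v$, and $v'$. Since $G$ is
connected and has at least four vertices, we may assume that $z$ has a neighbor
$u$ outside the triangle. The triangles of $G$ are vertex-disjoint, so $uz$ is
light. By Lemma~\ref{lem:comm},
\[
k(v)-k(z)=4\tau(u)-1\in\{-1,3\}.
\]
If $v$ were incident to a light edge, then the same lemma would give
$k(z)-k(v)\in\{-1,3\}$, which is impossible. Thus $k(v)=0$, and likewise
$k(v')=0$. The displayed equation now forces $\tau(u)=0$ and $k(z)=1$, and hence
$k(u)=1$. No edge leaves $\{u,z,v,v'\}$, so $G$ is the paw.
\end{proof}

\end{document}
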